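# Generalized autocorrelation function of the Lévy-Lorentz gas at arbitrary times, and rigidity of the fly-and-die scaling form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The position correlations of the Lévy-Lorentz gas have been predicted from two deterministic models, the Slicer Map and the Fly-and-Die dynamics, and tested numerically up to order three. We determine the $n$-point correlation function of the gas up to constant factors, for every order $n$ and every tail index $\xi>0$, uniformly over all choices of the $n$ times. It is a sum over partitions of the times, with one Fly-and-Die correlation for each block. For $\xi<1$ the sum reduces to a product. The product identifies exactly when the Slicer Map prediction has the right order of magnitude. It also shows that a new big jump enters whenever $t_{i+1}\gg t_i^{1+\xi}$. We further prove that any process with at most unit speed that has the Fly-and-Die scaling form at orders two and three has it at all higher orders.

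## I. Introduction

Transport is called anomalous when the mean square displacement grows like $t^\gamma$ with $\gamma\ne1$. Very different mechanisms can produce the same exponent, and even the same spectrum of moments. Multi-time correlation functions are the natural means of telling them apart [1].

The Slicer Map (SM) of Salari et al. [2] and the Fly-and-Die (FND) dynamics of Vollmer et al. [3] are deterministic models in which these functions can be computed. In both, a trajectory makes one ballistic flight of power-law length and then stays put. Tayyab [4] obtained their correlation functions of arbitrary order.

The Lévy-Lorentz gas (LLG) [5] is harder, because its scatterers are frozen and the particle keeps returning to the same gaps. Burioni et al. [6] predicted its moments, and Vezzani et al. [7] explained them by a single big jump. Limit theorems for typical trajectories are proved in [8, 9]. Zamparo [10] proved the moment asymptotics when the mean gap is finite. The recent scaling theory of [11] concerns the distribution at one time.

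For the multi-time correlations of the gas, this literature offers conjectures based on the deterministic models and supported by simulations. Two times are treated in [3, 12], and three times in [4, 13]. Reference [4] leaves an analytical expression as an open problem, and asks up to which order the three systems agree.

In this paper we address both questions. The main result, Theorem 4, gives matching upper and lower bounds for the $n$-point function of the LLG, with no restriction on the order, the tail index or the ratios of the times. It shows that the agreement with the SM depends on how the times are spaced. At widely spaced times several big jumps contribute, which no single-flight picture captures. Theorem 2 extends the all-order formula of [4] from two models to every process of at most unit speed that satisfies it at orders two and three.

The idea of weighting a long gap by the number of scatterers explored comes from [6, 7]. Writing the elapsed time as a random walk in random scenery [14] is the approach of [9]. Large deviations requiring several big jumps are known for independent increments [15]. Here the jumps interact, because one long gap delays the discovery of the next.

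Section II treats the deterministic dynamics, Section III treats the LLG, and Section IV concludes. The longer proofs are in the appendices. We write $x\wedge y=\min(x,y)$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants depending only on $n$ and the tail index. Times are ordered as $1\le t_1\le\dots\le t_n$.

## II. Deterministic dynamics

### A. The slicer map and the fly-and-die dynamics

In the FND dynamics, an initial point $x_0$, uniform in $[0,1]$, flies at unit speed until $t_c=x_0^{-1/\mu}$. Its displacement is $t_c\wedge t$, so the generalized correlation function is

$$
\rho_\mu(t_1,\dots,t_n)=\mu\int_1^\infty x^{-\mu}\prod_{i=1}^n(x\wedge t_i)\,\frac{dx}{x}. \tag{1}
$$

The SM with parameter $\alpha$ has the same large-time correlations as the FND dynamics with $\mu=\alpha$, up to a factor 2 [4]. We therefore use $\rho_\alpha$ for both.

**Lemma 1.** Let $q=\lfloor\mu\rfloor$ and $t_0=1$. If $\mu>n$, then $\rho_\mu\asymp1$. Otherwise

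$$
\rho_\mu\asymp t_1\cdots t_{n-q}\times
\begin{cases}
t_{n-q}^{\,q-\mu}, & \mu\notin\mathbb N,\\
1+\ln(t_{n-q+1}/t_{n-q}), & \mu\in\mathbb N .
\end{cases} \tag{2}
$$

*Proof.* On $(t_k,t_{k+1})$, with $t_{n+1}=\infty$, the function $x^{-\mu}\prod_i(x\wedge t_i)$ is a power of $x$ with exponent $n-k-\mu$. If $\mu>n$, it decays throughout. For noninteger $\mu<n$, it peaks at $t_{n-q}$. For integer $\mu\le n$, it has a plateau on $(t_{n-q},t_{n-q+1})$. Integration against $dx/x$ gives the claim. ∎

### B. Rigidity of the generalized position auto-correlation function

Let $0<\mu<2$ and $n\ge2$. Then $\lambda^{\mu-n}\rho_\mu(\lambda s_1,\dots,\lambda s_n)$ converges, as $\lambda\to\infty$, to the scaling form

$$
r_n(s_1,\dots,s_n)=\mu\int_0^\infty\prod_{i=1}^n(x\wedge s_i)\,x^{-1-\mu}dx .
$$

**Theorem 2.** Let $Y$ be any real process with $Y(0)=0$ and $|Y(t)-Y(s)|\le|t-s|$. Let $0<\mu<2$ and $\kappa>0$. Suppose that

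$$
\lim_{\lambda\to\infty}\lambda^{\mu-n}\,\mathbb E\prod_{i=1}^nY(\lambda s_i)=\kappa\, r_n(s_1,\dots,s_n)\quad\text{for all } s_i>0 \tag{3}
$$

holds for $n=2$ and $n=3$. Then it holds for every $n\ge2$.

*Proof.* See Appendix A.

**Remark 3.** Order two alone is not enough. Take $Y(t)=\frac12[t_c\wedge t+\sigma\,((t_c/2)\wedge t)]$, where $\sigma$ is an independent fair sign. Then (3) holds for $n=2$ with $\kappa=(1+2^{-\mu})/4$. If it also held for $n=3$, the nonnegative variable $(Y(2t)-Y(t))^2(t-Y(t))$ would have mean $o(t^{3-\mu})$. However, the event $\{\sigma=-1,\ 2t\le t_c\le3t\}$ contributes a positive multiple of $t^{3-\mu}$.

## III. Stochastic process

### A. The Lévy-Lorentz gas

We take the speed and the minimal gap as units. The gaps between neighboring scatterers are independent copies of a variable $\zeta$ with

$$
\mathbb P(\zeta>x)=x^{-\xi},\qquad x\ge1 .
$$

The particle leaves a scatterer at the origin in a random direction. At each collision it is transmitted or reflected with probability $1/2$. The labels $S_0=0,S_1,\dots$ of the scatterers it meets form a simple symmetric random walk, independent of the gaps.

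Signed correlations of odd order vanish by symmetry, so we use the distance $d(t)$ from the origin. The generalized correlation function is

$$
\varphi_\xi(t_1,\dots,t_n)=\mathbb E\,[d(t_1)\cdots d(t_n)],
$$

averaged over both the walk and the gaps.

Put $m(x)=\mathbb E(\zeta\wedge x)$. For $t\ge1$, define $\ell(t)$ and $N(t)$ by

$$
\ell^2=t\,m(\ell),\qquad N=t/\ell=\ell/m(\ell). \tag{4}
$$

These are the typical displacement and the typical number of explored gaps. Since $m$ is concave and $m(1)=1$, both are nondecreasing and at least 1. With $\theta=\xi/(1+\xi)$,

$$
N(t)\asymp
\begin{cases}
t^{\theta}, & \xi<1,\\
\sqrt{t/\ln(et)}, & \xi=1,\\
\sqrt t, & \xi>1 .
\end{cases} \tag{5}
$$

### B. Generalized position auto-correlation function

For a set $B$ of indices, write $t_B=(t_i)_{i\in B}$.

**Theorem 4.** For every $\xi>0$ and $n\ge1$, uniformly over $1\le t_1\le\dots\le t_n$,

$$
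\varphi_\xi(t_1,\dots,t_n)\asymp\Psi:=\sum_{\pi}\ \prod_{B\in\pi}N(t_{\min B})\,\rho_\xi(t_B). \tag{6}
$$

The sum runs over all partitions $\pi$ of $\{1,\dots,n\}$.

*Proof.* See Appendix B for the upper bound and Appendix C for the lower bound.

Each block stands for one gap, which must be among those found by the first time in the block. The FND index in (6) is the tail index $\xi$ itself, rather than the value obtained by matching moments. Equations (2) and (5) make every term explicit.

For $\xi<1$, which covers the three-point data plotted in [4], the sum can be carried out.

**Corollary 5.** Let $0<\xi<1$, and let $\alpha=\xi^2/(1+\xi)$ be the SM parameter that matches the moments. Uniformly over all times,

$$
\varphi_\xi\asymp t_1\cdots t_n\;\frac{t_1^{\theta}}{t_n^{\xi}}\;\prod_{i=1}^{n-1}\Big(1+\frac{t_{i+1}^{\theta}}{t_i^{\xi}}\Big), \tag{7}
$$

$$
\frac{\varphi_\xi}{\rho_\alpha}\asymp\prod_{i=1}^{n-1}\min\Big\{\frac{t_{i+1}}{t_i},\ t_i^{\xi}\Big\}^{-\theta}. \tag{8}
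$$

Moreover, for $1\le k<n$,

$$
\frac{\varphi_\xi(t_1,\dots,t_n)}{\varphi_\xi(t_1,\dots,t_k)\,\varphi_\xi(t_{k+1},\dots,t_n)}\asymp1+\Big(\frac{t_k^{1+\xi}}{t_{k+1}}\Big)^{\theta}. \tag{9}
$$

*Proof.* By (2) and (5), a block with first index $a$ and last index $b$ has weight of order $t_a^\theta t_b^{-\xi}\prod_{i\in B}t_i$.

Suppose two blocks interlace, so that $a<a'<b$. Their product is of the order of the weight of their union times $t_{a'}^\theta t_{b\wedge b'}^{-\xi}$. This factor is at most 1, because $\theta<\xi$. Hence it suffices to sum over partitions into intervals.

A cut between $i$ and $i+1$ multiplies the weight by $t_{i+1}^\theta t_i^{-\xi}$. Summing over all sets of cuts gives (7), and (9) follows at once. For (8), divide by $\rho_\alpha\asymp t_1\cdots t_n\,t_n^{-\alpha}$ and use $\alpha=\xi-\theta=\theta\xi$. ∎

**Remark 6.** Let $\xi<1$ and $t_i=t^{p_i}$. By (7), $\varphi_\xi\asymp t^{\omega}$ with

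$$
\omega=\sum_{i=1}^np_i+\theta p_1-\xi p_n+\sum_{i=1}^{n-1}\max(\theta p_{i+1}-\xi p_i,\,0).
$$

The leading partition has a cut wherever $p_{i+1}>(1+\xi)p_i$. If this holds for every $i$, the leading term involves $n$ different long gaps, and the single-gap term is smaller by a power of $t$.

**Remark 7.** A deterministic model with the right order of magnitude is obtained by superposing FND flights. Take an initial point $(x_1,x_2,\dots)$ uniform in $[0,1]^{\mathbb N}$, and set $Y(t)=\sum_{j\le N(t)}(x_j^{-1/\xi}\wedge t)$. Expand $\mathbb E\prod_iY(t_i)$ according to which indices $j$ coincide. The result is $\Psi$, with the $q$-th factor $N(t_{\min B})$, in order of first indices, replaced by $\lfloor N(t_{\min B})\rfloor-q+1$. Thus $\mathbb E\prod_iY(t_i)\asymp\varphi_\xi$ whenever $N(t_1)\ge2n$.

### C. Scaling test of the 3-point position auto-correlation function

Let $\xi<1$. By (8), the SM gives the right order of magnitude along a family of times **if and only if** $\min(t_{i+1}/t_i,\,t_i)$ stays bounded for every $i$.

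The time compositions used in [4] are fixed lags, lags $t^q$ with $q<1$, and $t_3\to\infty$ at fixed $t_1,t_2$. All three meet this condition. The exponents proposed there for these compositions are therefore correct, and the same holds at every order.

The proposed collapse onto a single function of $(t_3-t_2)/t_2$ does not hold. For $\lambda\ge1$, Eq. (7) gives

$$
\frac{\varphi_\xi(t,t,\lambda t)}{t^{3-\alpha}}\asymp\lambda^{1-\xi}+t^{-\alpha}\lambda^{1-\alpha}, \tag{10}
$$

whereas the SM gives $\lambda^{1-\alpha}$. The true slope is $1-\xi$ up to $\lambda\asymp t^\xi$. The SM slope appears only beyond that point, with an amplitude that vanishes as $t\to\infty$.

Similarly, take the times $(t,\,t+t^q,\,t+2t^q)$ with $q>1$, which are considered in [13]. The LLG correlation is smaller than the SM one by a factor of order $t^{-\theta\min(q-1,\xi)}$.

Each factor in (8) is at least $t_i^{-\alpha}$. For $\xi=0.1$ one has $\alpha\approx0.009$, while for $\xi=0.6$ one has $\alpha=0.225$. This is consistent with the report in [4] that the agreement deteriorates as $\xi$ grows.

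For $1<\xi<2$, Theorem 4 gives

$$
\varphi_\xi(t_1,t_2,t_3)\asymp\sqrt{t_1}\,\Big[(t_1+\sqrt{t_2})\,t_2^{2-\xi}+(t_1^{2-\xi}+\sqrt{t_2})\sqrt{t_3}\Big]. \tag{11}
$$

At fixed $t_1,t_2$ this grows like $t_3^{1/2}$. In the superdiffusive range $1<\xi<3/2$, the matched SM has $\alpha=\xi-\frac12$ and predicts the slower growth $t_3^{3/2-\xi}$.

## IV. Discussion and Conclusion

Theorem 4 determines the order of magnitude of every distance correlation of the LLG, at all times. The FND correlation function enters as the contribution of one gap, and the gas combines as many such contributions as the spacing of the times allows. For infinite mean gaps, Eq. (9) shows that correlations factorize, up to constants, exactly when the later times reach the power $1+\xi$ of the earlier ones.

This also answers the question about the order of agreement. For $\xi<1$, the exponents of the SM and the LLG agree at all orders on the time compositions characterized by (8). Outside them, the two systems differ already at order two. Conversely, by Theorem 2, a process of at most unit speed that has the FND scaling form at orders two and three, with a common amplitude, cannot depart from it at a higher order.

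We have not determined the amplitudes in (6). Signed correlations and correlations in a fixed environment are also not treated here.

## Appendix A: Proof of Theorem 2

Put $y(s)=Y(\lambda s)/\lambda$ and $\langle\cdot\rangle_\lambda=\lambda^\mu\mathbb E[\cdot]$. Let $\langle\cdot\rangle_\infty$ denote integration against $\kappa\mu x^{-1-\mu}dx$, with $y(s)=x\wedge s$. By hypothesis, $\langle P\rangle_\lambda\to\langle P\rangle_\infty$ for every monomial $P$ of degree 2 or 3 in the values of $y$.

Fix $n\ge4$ and a grid $0=g_0<\dots<g_M=s$ containing all the $s_i$. Put

$$
\Delta_k=g_k-g_{k-1},\qquad V_k=\frac{y(g_k)-y(g_{k-1})}{\Delta_k}\in[-1,1].
$$

Let $j<k$. Under $\langle\cdot\rangle_\infty$, we have $V_j=1$ wherever $V_k\neq0$. Hence $\langle V_k^2(1-V_j)\rangle_\lambda\to0$. By the Cauchy-Schwarz inequality, for any $h$,

$$
\langle|V_hV_k|(1-V_j)\rangle_\lambda\le\langle V_h^2\rangle_\lambda^{1/2}\,\langle2V_k^2(1-V_j)\rangle_\lambda^{1/2}\to0. \tag{A1}
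$$

Expand $\prod_iy(s_i)$ into terms $\prod_i\Delta_{k_i}V_{k_i}$, and let $k$ be the largest index in a term.

Suppose $k$ occurs at most three times. Delete $n-3$ factors $V_j$ with $j<k$, one at a time. By (A1), each deletion changes $\langle\cdot\rangle_\lambda$ by $o(1)$, and it does not change $\langle\cdot\rangle_\infty$. What remains has degree 3, so the term converges to its FND value.

The terms in which $k$ occurs at least four times have total modulus at most $\binom n4s^{n-4}\sum_k\Delta_k^4V_k^2$. Also $\Delta_k^2\langle V_k^2\rangle_\infty\le\langle y(s)^2\rangle_\infty<\infty$. Therefore

$$
\limsup_{\lambda\to\infty}\Big|\Big\langle\prod_iy(s_i)\Big\rangle_\lambda-\Big\langle\prod_iy(s_i)\Big\rangle_\infty\Big|\le2\binom n4s^{n-4}\langle y(s)^2\rangle_\infty\sum_k\Delta_k^2 .
$$

The right side tends to zero as the grid is refined. ∎

## Appendix B: Upper bound in Theorem 4

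Rank the gaps in the order in which they are first entered, and let $\eta_j$ be the length of the gap of rank $j$. The ranking depends only on $S$. Hence the $\eta_j$ are independent copies of $\zeta$, independent of $S$. Let $G(t)$ be the number of gaps entered by time $t$.

**Lemma 8.** For each $p\ge1$, $\mathbb E\,G(t)^p\le C_pN(t)^p$.

*Proof.* Write $N=N(t)$, $\ell=\ell(t)$, $m=m(\ell)$ and $M=\lfloor2N\rfloor+1$. Let stage $q$ run from the first visit to scatterer $(q-1)M$ until the first visit to scatterer $qM$.

Let $\zeta_1,\dots,\zeta_M$ be the gaps between these two scatterers, and let $U_k$ count the rightward crossings of the $k$-th of them during the stage. The stage lasts at least

$$
Z_q=\sum_{k=1}^MU_k\,(\zeta_k\wedge\ell).
$$

The $Z_q$ are independent and identically distributed. By the gambler's ruin formula, $U_k$ is geometric with mean $M-k+1$, so $\mathbb EU_k^2\le2M^2$. Using $t=N^2m$ and $\ell=Nm$,

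$$
\mathbb EZ_q\ge\tfrac12M^2m>2t,\qquad \mathbb EZ_q^2\le2M^2(M^2m^2+M\ell m)\le4M^4m^2 .
$$

The Paley-Zygmund inequality gives $\mathbb P(Z_q>t)\ge1/64$.

If $G(t)>2qM$, the particle has reached scatterer $qM$ or $-qM$ by time $t$. Thus $\mathbb P(G(t)>2qM)\le2(63/64)^q$. Since $M\le3N$, the lemma follows. ∎

The distance $d(t)$ is at most $t$, and at most the total length of the gaps entered. Therefore $d(t)\le\sum_{j\le G(t)}\eta_j\wedge t$, and

$$
\varphi_\xi\le\sum_{j_1,\dots,j_n}\mathbb E\Big[\prod_i(\eta_{j_i}\wedge t_i)\ \prod_i\mathbf 1\{j_i\le G(t_i)\}\Big].
$$

Given $S$, lengthening any gap can only delay the entry into the others. So the first product is nondecreasing in the $\eta$'s and the second is nonincreasing. Harris' inequality [16] states that two such bounded functions of independent variables have nonpositive covariance.

Let $\pi$ be the partition recording which of the $j_i$ coincide. The first product has mean $\prod_{B\in\pi}\rho_\xi(t_B)$. Summing over the indices with a given $\pi$, we obtain

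$$
\varphi_\xi\le\sum_\pi\prod_{B\in\pi}\rho_\xi(t_B)\ \mathbb E\prod_{B\in\pi}G(t_{\min B}).
$$

Hölder's inequality and Lemma 8 give $\varphi_\xi\le C\Psi$. ∎

## Appendix C: Lower bound in Theorem 4

We first bound $\Psi$ by one term in which the relevant gaps have well separated scales. We then show that the particle realizes that term.

Write $\ell_i=\ell(t_i)$, $N_i=N(t_i)$ and $\ell_{n+1}=\infty$. For a block $B$, let $a=\min B$, $b=\max B$ and $g_B(x)=\prod_{i\in B}(x\wedge t_i)$.

### 1. Choice of a dominant pattern

A *pattern* consists of a set $D$ of *bulk* indices and a partition of the remaining indices into blocks.

**Lemma 9.** Fix $K,H\ge2$. For any choice of times there is a pattern with the following properties.

(a) If $i\in D$, then $\xi>1$ and $t_i\ge H$.

(b) Each block is an interval, and $t_a\ge Ht_i$ for all $i<a$.

(c) With $C$ depending only on $n,\xi,K,H$,

$$
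\Psi\le C\prod_{i\in D}\ell_i\ \prod_BN_a\,\mathbb E\big[g_B(\zeta);\ K\ell_b\le\zeta\le\ell_{b+1}/H\big]. \tag{C1}
$$

*Proof.* We use three elementary bounds. For $\lambda,x\ge1$ and nondecreasing $g\ge0$,

$$
N_i\,m(\lambda\ell_i)\le\lambda\ell_i,\qquad N_i\,\mathbb P(\zeta\ge\ell_i/\lambda)\le\lambda, \tag{C2}
$$

$$
\mathbb E[g(\zeta);\zeta\ge x]\le\lambda^\xi\,\mathbb E[g(\zeta);\zeta\ge\lambda x]. \tag{C3}
$$

The first two follow from (4), the concavity of $m$, and $\mathbb P(\zeta\ge z)\le m(z)/z$. The third holds because $\zeta$ conditioned on $\zeta\ge\lambda$ has the law of $\lambda\zeta$.

*Step 1: reduction to patterns.* Put

$$
W(B)=N_a\,\mathbb Eg_B(\zeta),\qquad W_*(B)=N_a\,\mathbb E[g_B(\zeta);\zeta\ge K\ell_b].
$$

Give a pattern the weight $w=\prod_{i\in D}\ell_i\prod_BW_*(B)$. With $W(\emptyset)=1$, we have

$$
W(B)\le W_*(B)+K\ell_b\,W(B\setminus\{b\}).
$$

For $|B|\ge2$ this is immediate, and for $|B|=1$ it follows from (C2). Iterating shows that $\Psi$ is at most a constant times the largest weight.

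Define the cost of a pattern as $\chi=2|D|+\#\{\text{blocks}\}\le2n$. Choose a pattern maximizing $wA^{-\chi}$, where $A$ is a large constant depending only on $n,\xi,K,H$. Then $\Psi\le CA^{2n}w$, and *every cheaper pattern has weight at most $w/A$*.

*Step 2: property (a).* We claim that $\ell_i\le CW_*(\{i\})$ if $t_i<H$ or $\xi\le1$.

- If $t_i<H$, then $W_*(\{i\})\ge(KH)^{-\xi}$ and $\ell_i\le H$.
- If $\xi<1$, then $W_*(\{i\})\ge K^{-\xi}N_i\ell_i^{1-\xi}\ge cN_i\,m(\ell_i)=c\ell_i$.
- If $\xi=1$, then (C3) gives $W_*(\{i\})\ge K^{-1}N_i(1+\ln N_i)$. Here $m(\ell_i)=1+\ln\ell_i$ and $N_i\ge\sqrt{\ell_i}/2$, so the bound is at least $cN_i\,m(\ell_i)=c\ell_i$.

In these cases, turning a bulk index $i$ into a singleton block lowers the cost and loses only a bounded factor. For large $A$ this is impossible, which proves (a).

*Step 3: bulk indices before a block.* Suppose $i\in D$, $i<a$ and $t_a<Ht_i$. Then $N_a\le HN_i$, and $\zeta\wedge t_i\ge\ell_i$ on $\{\zeta\ge K\ell_b\}$. Hence $\ell_iW_*(B)\le HW_*(B\cup\{i\})$. Absorbing $i$ into $B$ lowers the cost, so this too is impossible for large $A$.

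*Step 4: upper limits on the lengths.* Regard $w$ as an integral over independent lengths $\zeta_B$, one for each block. Fix $B$ and an index $i>a$ that is either in $D$ or the first index of another block $B'$. We bound the part of $w$ with $\zeta_B>\ell_i/H$.

If $i\in D$, apply (C3) with $\lambda=KH$. The corresponding part of $\ell_iW_*(B)$ is at most $(KH)^\xi W_*(B\cup\{i\})$.

If $i=\min B'$, both $\zeta_B$ and $\zeta_{B'}$ are at least $\ell_i/H$. Bound $g_B(\zeta_B)g_{B'}(\zeta_{B'})$ by $g_{B\cup B'}$ evaluated at the larger length, and integrate out the smaller length. By (C2), the corresponding part of $W_*(B)W_*(B')$ is at most

$$
2N_i\,\mathbb P(\zeta\ge\ell_i/H)\,W_*(B\cup B')\le2H\,W_*(B\cup B').
$$

In both cases the new pattern is cheaper. There are at most $n^2$ pairs $(B,i)$, so for large $A$ these parts together carry at most $w/2$.

On the remaining region, $K\ell_b\le\zeta_B\le\ell_i/H$ for every such pair. In particular, no bulk index and no first index of another block lies between $a$ and $b$. The blocks are therefore intervals, and (C1) follows.

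Finally, $\ell_i\ge H\ell_b$ implies $t_i\ge Ht_b$, because $t/\ell(t)$ is nondecreasing. Together with Step 3, this proves (b). ∎

### 2. Estimates for the walk

Let $R_u$ be the number of distinct gaps crossed in the first $u\ge1$ steps. Let $c_j(u)$ be the number of crossings of the gap of rank $j$ in those steps. Then

$$
\mathbb ER_u\le4\sqrt u,\qquad \mathbb Ec_j(u)\le3\sqrt u,\qquad \mathbb P(c_j(u)<k)\le C\,\frac{j+k}{\sqrt u}. \tag{C4}
$$

To see this, let $\tau_k$ be the step at which $S$ first hits $k$. Doob's inequality gives $\mathbb E\max_{v\le u}S_v\le2\sqrt u$, and the reflection principle gives $\mathbb P(\tau_k>u)\le Ck/\sqrt u$. The first bound follows because $R_u$ is the maximum minus the minimum of the walk.

The gap of rank $j$ has been crossed by step $\tau_j$. After its first crossing, the number of steps needed for $k$ further crossings has the law of $\tau_k$. These two facts give the other two bounds.

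### 3. Realization of the pattern

Let $0<\varepsilon\le1/4$, $\delta=\varepsilon^4$ and $K=2/\delta$, and take the pattern of Lemma 9. For each block choose a scale and a rank as follows.

- The scale is $\Lambda_B=2^hK\ell_b$, with $h\ge0$ an integer and $\Lambda_B\le\ell_{b+1}/H$.
- The rank is $j_B=1$ if $\delta N_a<2$. Otherwise it is any integer in $[\delta N_a/2,\ \delta N_a]$.

There are at least $\delta N_a/4$ choices of $j_B$, and always $j_B\ge\delta N_a/2$.

Below, $o(1)$ denotes a quantity that tends to zero as $H\to\infty$ at fixed $\varepsilon$, uniformly in the times and in these choices. By (5) and property (b),

$$
N_i/N_a=o(1)\quad\text{for } i<a. \tag{C5}
$$

In particular, the ranks $j_B$ are distinct for large $H$. Call the corresponding gaps *marked*, and all others *ordinary*.

**Lemma 10.** Choose $\varepsilon$ small and then $H$ large, depending only on $n$ and $\xi$. Condition on $\eta_{j_B}\in[\Lambda_B,2\Lambda_B)$ for every block. Then, with probability at least $1/2$, both of the following hold.

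(i) For every block $B$ and every $i\in B$, the particle is in the interior of the gap of rank $j_B$ at time $t_i$, and $d(t_i)\ge\varepsilon(\Lambda_B\wedge t_i)$.

(ii) For every $i\in D$, $d(t_i)\ge\varepsilon\ell_i$.

*Proof.* The conditioning leaves the walk and the ordinary gaps unchanged, and preserves independence. It suffices to show that each index fails with probability at most $C\varepsilon+o(1)$, where $C$ depends only on $n$ and $\xi$. Fix $i$ and write $t=t_i$, $\ell=\ell_i$, $N=N_i$.

*An index in a block.* Let $i\in B$, $\Lambda=\Lambda_B$ and $L=\eta_{j_B}$. If $\delta N<2$, then $j_B=1$ and $t=N\ell<K\ell\le\Lambda$. The particle is still on its first flight, so (i) holds. Assume from now on that $\delta N\ge2$.

Let $y_k$ be the time spent outside the gap of rank $j_B$ before its $k$-th crossing begins. The $y_k$ do not depend on $L$. Put $k_*=\lfloor t/\Lambda\rfloor+2$. We first show that

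$$
\mathbb P(y_{k_*}>\varepsilon t)\le C\varepsilon+o(1). \tag{C6}
$$

Take $u=\lfloor\delta N^2\rfloor\ge\delta N^2/2$. We have $j_B\le\delta N$ and $k_*\le N/K+2\le2\delta N$. By (C2), (C4) and (C5), during the first $u$ steps:

- The gap of rank $j_B$ is crossed fewer than $k_*$ times with probability at most $C\varepsilon^2$.
- Some ordinary gap longer than $\ell$ is crossed with probability at most $4\sqrt u\,\mathbb P(\zeta>\ell)\le4\varepsilon^2$.
- The marked gap of a later block $B'$ is crossed with probability at most $4\sqrt u/j_{B'}=o(1)$.

The marked gaps of earlier blocks are shorter than $2\ell$. Outside the three events above, therefore,

$$
y_{k_*}\le\sum_{j\text{ ordinary}}c_j(u)\,(\eta_j\wedge\ell)+2\ell\sum_{B'\text{ earlier}}c_{j_{B'}}(u).
$$

The right side has mean at most $u\,m(\ell)+6n\ell\sqrt u\le C\varepsilon^2t$. Markov's inequality gives (C6).

Now fix the walk and all gaps except $L$, and suppose $y_{k_*}\le\varepsilon t$. The $k$-th crossing occupies the time interval $[y_k+(k-1)L,\ y_k+kL]$. The gap lies on one side of the origin, so $d(t)$ is at least the distance from the particle to the end nearer the origin.

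If $t<\Lambda$, the particle is on its first crossing, at depth $t-y_1\ge3t/4$. So (i) holds.

If $t\ge\Lambda$, we average over $L$. Since $t>y_1+\varepsilon\Lambda$, the particle is inside the gap and at least $\varepsilon\Lambda$ from both ends, unless for some $k\ge1$

$$
y_k+kL-\varepsilon\Lambda<t<y_{k+1}+kL+\varepsilon\Lambda. \tag{C7}
$$

The first inequality forces $k\le k_*-1\le2t/\Lambda$. The second then forces $k>t/(4\Lambda)$. For each $k$, the values of $L$ satisfying (C7) form an interval of length $(y_{k+1}-y_k+2\varepsilon\Lambda)/k$. The total length is at most

$$
\frac{4\Lambda}{t}\Big(\varepsilon t+2\varepsilon\Lambda\cdot\frac{2t}{\Lambda}\Big)=20\varepsilon\Lambda .
$$

The conditional density of $L$ is at most $C/\Lambda$. Thus (C7) has probability at most $C\varepsilon$.

*A bulk index.* Let $i\in D$. Then $\bar\zeta=\mathbb E\zeta<\infty$, $t\ge H$, $N\asymp\sqrt t$ and $\ell\le\sqrt{\bar\zeta t}$.

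Let $T(u)=\sum_jc_j(u)\eta_j$ be the time of the $u$-th collision. Define $T'(u)$ in the same way, with the marked gaps replaced by fresh copies of $\zeta$. We use the law of large numbers of [8], restated as Theorem 1 in [10]: if $\mathbb E\zeta<\infty$, then $T'(u)/u\to\bar\zeta$ almost surely.

Take $u=\lfloor\beta t\rfloor$ with $\beta>0$ fixed. By (C4) and (C5), the marked gaps of later blocks are crossed within $u$ steps with probability $o(1)$. Those of earlier blocks contribute to $|T(u)-T'(u)|$ a mean of at most

$$
3n\sqrt u\,(2\ell/H+\bar\zeta)=o(1)\,t .
$$

Hence $T(u)/u\to\bar\zeta$ in probability as $H\to\infty$, uniformly. The number $\nu$ of collisions up to time $t$ therefore satisfies $\nu/t\to1/\bar\zeta$ in the same sense.

Kolmogorov's maximal inequality now gives $(S_\nu-S_{\lfloor t/\bar\zeta\rfloor})/\sqrt t\to0$ in probability. All gaps have length at least 1, so $d(t)\ge|S_\nu|-1$. The central limit theorem for $S$ yields $\mathbb P(d(t)<\varepsilon\ell)\le C\varepsilon+o(1)$. ∎

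### 4. Summation

For each choice of $(j_B,\Lambda_B)_B$, consider the event that the conditioning of Lemma 10 holds together with (i) and (ii). These events are disjoint. Indeed, $j_B$ is the rank of the gap containing the particle at time $t_a$, and the length of that gap determines $\Lambda_B$. Therefore

$$
\varphi_\xi\ge\frac{\varepsilon^n}{2}\prod_{i\in D}\ell_i\ \prod_B\Big[\frac{\delta N_a}{4}\sum_{\Lambda_B}g_B(\Lambda_B)\,\mathbb P(\Lambda_B\le\zeta<2\Lambda_B)\Big].
$$

The intervals $[\Lambda_B,2\Lambda_B)$ cover $[K\ell_b,\ell_{b+1}/H]$, and on each of them $g_B(\zeta)\le2^{|B|}g_B(\Lambda_B)$. By (C1), $\varphi_\xi\ge c\Psi$ with $c>0$ depending only on $n$ and $\xi$. This completes the proof of Theorem 4. ∎
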